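\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sign}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Half-return maps at monodromic tangential singularities]{A short proof of the analyticity of half-return maps at monodromic tangential singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lyapunov coefficients of a monodromic tangential singularity of a planar Filippov vector field are the Taylor coefficients of a difference of two half-return maps. Novaes and Silva proved that these maps are analytic, for contacts of any even multiplicity $2k$, by a blow-up in generalized polar coordinates. In this paper, we give a short proof with no blow-up, rescaling, or computation of Lie derivatives. The height at which an orbit crosses a transversal section has an analytic $2k$th root, and this root conjugates the half-return map to $x\mapsto -x$. We then deduce their parity theorem and their recursive formula for the Lyapunov coefficients. We also obtain a closed form of the last step of the recursion and the optimal regularity for $C^r$ vector fields.
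\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

Deciding whether the orbits turning around a singularity close up or spiral is the center-focus problem. When the return map is analytic, the answer is contained in its Taylor series, which gives the Lyapunov coefficients (see \cite{RS}). Thus, for each type of singularity, the theory starts with an analyticity theorem.

In a discontinuous vector field, orbits may also turn around a point at which both smooth pieces are tangent to the discontinuity line. For quadratic tangencies, Filippov \cite[Chapter 4]{F} computed the first Lyapunov coefficients, and Coll, Gasull, and Prohens \cite{CGP} proved the analyticity of the half-return maps (see also \cite[Proposition 2]{Cr}). In \cite{NS}, Novaes and Silva extended this theorem to all even multiplicities and found a recursive formula for the coefficients. Normal forms for these singularities were later studied in \cite{EFPT,CLL}. The analyticity theorem was recovered in \cite[Corollary 1]{ANS} within a more general study, and it was recently applied to systems with hysteresis and delay in \cite{NSS}.

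Our purpose is to give a simpler proof of this theorem, and to derive from it the other two results of \cite{NS} on Lyapunov coefficients. No result of the papers just mentioned is used in the proofs.

\subsection{Filippov Vector Fields and Invisible Contacts}
Let $Z^{\pm}=(X^\pm,Y^\pm)$ be vector fields defined near the origin of $\R^2$, let $\Sigma=\{y=0\}$, and consider
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases}Z^+(x,y),&y>0,\\ Z^-(x,y),&y<0.\end{cases}
\end{equation}
We use the terminology of \cite{NS}.

\begin{definition}\label{def}
Let $(x(t),y(t))$ be the trajectory of $Z^\pm$ starting at the origin. The origin is an \emph{invisible contact of multiplicity $2k$} of $Z^\pm$ with $\Sigma$ if
\[
y(0)=y'(0)=\dots=y^{(2k-1)}(0)=0\quad\text{and}\quad \pm y^{(2k)}(0)<0.
\]
It is a \emph{$(2k^+,2k^-)$-monodromic tangential singularity} of $Z$ if it is such a contact for both $Z^+$ and $Z^-$, with multiplicities $2k^+$ and $2k^-$, and $X^+(0,0)X^-(0,0)<0$.
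\end{definition}

The \emph{half-return map} $\varphi^\pm$ is defined as follows. For small $x_0\neq0$, follow the orbit of $Z^\pm$ from $(x_0,0)$ in the time direction that takes it into the half-plane $\pm y>0$. The first point at which it comes back to $\Sigma$ is $(\varphi^\pm(x_0),0)$. One also sets $\varphi^\pm(0)=0$. The existence of this map will be part of the proof.

\subsection{Main Results: Analyticity and Lyapunov Coefficients}
The central statement is \cite[Theorem A]{NS}, to which we add an explicit linearization.

\begin{mtheorem}\label{thm:A}
Let $Z^\pm$ be analytic, with an invisible contact of multiplicity $2k^\pm\geq2$ at the origin. Then $\varphi^\pm$ is well defined and analytic around $0$. More precisely, there is an analytic function $u^\pm(x)=x+O(x^2)$ such that
\begin{equation}\label{eq:lin}
\varphi^\pm(x)=(u^\pm)^{-1}\big(-u^\pm(x)\big).
\end{equation}
In particular, $\varphi^\pm$ is an involution with derivative $-1$ at $0$.
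\end{mtheorem}

Theorem \ref{thm:A} is proven in Section \ref{sec:A}.

The proof in \cite{NS}, which follows \cite{CGP}, puts the vector field in a canonical form and blows up the origin by means of Lyapunov's generalized trigonometric functions. The shortest earlier argument known to us is that of Andrade, Gomide, and Novaes \cite[subsection ``Mirror Maps'']{AGN}. It is written for smooth vector fields, but it applies to analytic ones as well. They normalize the time and find the leading terms of the first $2k$ Lie derivatives of $y$. They then substitute $t=\tau x$ into the flow, divide by $x^{2k}$, and sum the leading terms to $(1+\tau)^{2k}-1$, whose root $\tau=-2$ is simple. Both arguments have to desingularize an equation in two variables, because the equation for the return point is degenerate at the origin.

Here, we solve for a different unknown: the height $\mu(x)$ at which the orbit through $(x,0)$ crosses the $y$-axis. Its equation is regular whatever the value of $k$, and the order of vanishing of $\mu$ can be read from Definition \ref{def}. All that remains is to take a root of a function of one variable.

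The ingredients are not new. Describing an involution by a function $\mu$ with $\mu\circ\varphi=\mu$ is an idea of Teixeira \cite{T}. Transition maps at contacts of any multiplicity are studied in \cite{AGN}. The very same $\mu$ is used in \cite{NS} to compute the coefficients of $\varphi^\pm$, after analyticity has been obtained by blow-up. Taking a root of a first integral as a coordinate is classical, as in Conti's transformation for Li\'enard equations (see \cite{SC}). Our contribution is the observation that these tools alone prove the theorem.

\medskip

At a monodromic tangential singularity, put $\delta=\sgn X^+(0,0)$ and write
\[
\varphi^\pm(x)=\sum_{n\geq1}\alpha_n^\pm x^n,\qquad
\delta\big(\varphi^+(x)-\varphi^-(x)\big)=\sum_{n\geq2}V_nx^n.
\]
The numbers $V_n=\delta(\alpha_n^+-\alpha_n^-)$ are the \emph{Lyapunov coefficients}. The next statement is \cite[Theorem B]{NS}.

\begin{mtheorem}\label{thm:B}
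Let $Z^\pm$ be analytic, and let the origin be a $(2k^+,2k^-)$-monodromic tangential singularity of \eqref{eq:Z}. Then $V_2=\dots=V_{2\ell}=0$ implies $V_{2\ell+1}=0$.
\end{mtheorem}

Theorem \ref{thm:B} is proven in Section \ref{sec:B}.

\medskip

The coefficients $\alpha_n^+$ and $\alpha_n^-$ are computed separately, so we now fix one of the two vector fields and omit the superscript $\pm$. Set
\[
\sigma=\sgn X(0,0)=\pm\delta,\qquad \eta=\frac{Y}{|X|},\qquad
a=\frac{\partial_x^{2k-1}Y(0,0)}{(2k-1)!\,|X(0,0)|},
\]
and
\[
f(x)=\frac{\eta(x,0)-ax^{2k-1}}{x^{2k}},\qquad g(x,y)=\frac{\eta(x,y)-\eta(x,0)}{y}.
\]
The partial and ordinary Bell polynomials are defined by (see \cite{Co})
\[
\frac1{q!}\Big(\sum_{i\geq1}z_i\frac{t^i}{i!}\Big)^q=\sum_{p\geq q}B_{p,q}\frac{t^p}{p!},\qquad
\Big(\sum_{i\geq1}z_it^i\Big)^q=\sum_{p\geq q}\hat B_{p,q}\,t^p,
\]
and both depend only on $z_1,\dots,z_{p-q+1}$.

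\begin{mtheorem}\label{thm:C}
Under the hypotheses of Theorem \ref{thm:B}, $f$ and $g$ are analytic near the origin. Define $y_1(x)=ax^{2k-1}+x^{2k}f(x)$ and, for $i\geq2$,
\begin{equation}\label{eq:yi}
\begin{aligned}
y_i(x)={}&\sigma^{i-1}y_1^{(i-1)}(x)\\
&+\sum_{l=1}^{i-1}\sum_{j=1}^{l}j\binom{i-1}{l}\sigma^{i-l-1}
B_{l,j}\big(y_1(x),\dots,y_{l-j+1}(x)\big)\,\partial_x^{i-l-1}\partial_y^{j-1}g(x,0).
\end{aligned}
\end{equation}
Let
\begin{equation}\label{eq:mui}
\mu_i=\frac1{i!}\sum_{j=1}^i(-\sigma)^j\binom ij y_j^{(i-j)}(0).
\end{equation}
Then $\mu_{2k}\neq0$, $\alpha_1=-1$, and, for $n\geq2$ and $N=n+2k-1$,
\begin{equation}\label{eq:alpha}
\alpha_n=\frac{p_n-\mu_N}{2k\mu_{2k}},
\end{equation}
where
\[
p_n=\mu_{2k}\hat B_{N,2k}(\alpha_1,\dots,\alpha_{n-1},0)+\sum_{i=2k+1}^N\mu_i\hat B_{N,i}(\alpha_1,\dots,\alpha_{N-i+1}).
\]
\end{mtheorem}

This is \cite[Theorem C]{NS}. There, the derivative $y_1^{(i-1)}$ is written out by the Leibniz rule, which splits \eqref{eq:yi} into the cases $i\leq2k$ and $i>2k$. Theorem \ref{thm:C} is proven in Section \ref{sec:C}.

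The linearization \eqref{eq:lin} also solves the recursion \eqref{eq:alpha}. We denote by $[x^j]P$ the coefficient of $x^j$ in a power series $P$.

\begin{corollary}\label{cor}
Let $m(x)=\sum_{i\geq0}m_ix^i$, where $m_i=\mu_{2k+i}/\mu_{2k}$. For $n\geq2$,
\[
\alpha_n=\sum_{i=1}^{\lfloor n/2\rfloor}\frac1i\,\big([x^{2i-1}]\,m^{-i/k}\big)\big([x^{n-2i}]\,m^{i/k}\big).
\]
In particular,
\[
\alpha_2=-\frac{m_1}{k},\qquad \alpha_3=-\alpha_2^2,\qquad
\alpha_4=-\frac{m_3}{k}+\frac{k+1}{k^2}m_1m_2-\frac{2k^2+3k+7}{6k^3}m_1^3.
\]
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:reg} contains the proof of Theorem \ref{thm:A}, followed by its version for $C^r$ vector fields. Theorem \ref{thm:B} is treated in Section \ref{sec:inv}, and Theorem \ref{thm:C} and Corollary \ref{cor} in Section \ref{sec:lyap}. The applications to limit cycles given in \cite{NS} are not revisited.

\section{Regularity of the half-return maps}\label{sec:reg}

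We use two standard facts. Solutions of an analytic differential equation depend analytically on the independent variable and the initial value (see \cite[Chapter 1]{CL}), and the implicit and inverse function theorems hold for analytic functions.

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:A}
We omit the superscript $\pm$. The trajectory through the origin is nonconstant and tangent to $\Sigma$, so $X(0,0)\neq0$. Hence, nearby orbits are the graphs of the solutions of $dy/dx=Y/X$. Let $\gamma(x,s)$ be the solution with $\gamma(0,s)=s$. It is analytic near $(0,0)$, and it is increasing in $s$ because distinct solutions do not meet.

Since $x$ is a regular parameter along the orbit through the origin, Definition \ref{def} says that $\gamma(x,0)=-cx^{2k}(1+O(x))$, with $c>0$ for $Z^+$ and $c<0$ for $Z^-$. The function $\gamma(x,s)-\gamma(x,0)$ vanishes for $s=0$ and equals $s$ for $x=0$. Thus,
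\[
\gamma(x,s)=s\,(1+O(x))-cx^{2k}(1+O(x)).
\]
By the Implicit Function Theorem, $\gamma(x,s)=0$ has an analytic solution $s=\mu(x)$ with $\mu(0)=0$. The last display gives $\mu(x)=cx^{2k}m(x)$, with $m$ analytic and $m(0)=1$. Therefore,
\begin{equation}\label{eq:root}
\mu(x)=c\,u(x)^{2k},\quad\text{where}\quad u(x)=x\,m(x)^{1/(2k)},
\end{equation}
and $u$ is an increasing analytic diffeomorphism from a small interval $I\ni0$ onto an interval $(-\varepsilon,\varepsilon)$.

For $x_0\in I\setminus\{0\}$, the orbit through $(x_0,0)$ is the graph $y=\gamma(x,\mu(x_0))$. Since $\gamma(x,\cdot)$ is increasing and vanishes at $\mu(x)$, the height of this orbit over $x\in I$ has the sign of
\[
\mu(x_0)-\mu(x)=c\,\big(u(x_0)^{2k}-u(x)^{2k}\big).
\]
So the height vanishes exactly at $x_0$ and $x_1=u^{-1}(-u(x_0))$, and it has the sign of $c$ exactly between these two points. This means that $\varphi(x_0)=x_1$. Hence, \eqref{eq:lin} holds on $I$, trivially so at $0$, and $\varphi$ is analytic. \qed

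\begin{remark}
Put $F=Y/X$. Differentiating $\gamma(x,\mu(x))=0$ gives
\begin{equation}\label{eq:der}
F(x,0)=-\partial_s\gamma(x,\mu(x))\,\mu'(x).
\end{equation}
In particular,
\begin{equation}\label{eq:F}
F(x,0)=-2kc\,x^{2k-1}+O(x^{2k}),
\end{equation}
which is the coordinate form of the contact hypothesis (conditions C1 and C2 of \cite{NS}).
\end{remark}

\subsection{Finite differentiability}
A comment after \cite[Theorem A]{NS} asserts that $\varphi^\pm$ is $C^r$ whenever $Z^\pm$ is $C^r$. The argument above shows that this holds if $k=1$ or $r=\infty$, while in the other cases $2k-2$ derivatives can be lost. We assume $r\geq2k-1$, so that the derivatives in Definition \ref{def} exist.

\begin{proposition}
Let $2k-1\leq r\leq\infty$. If $Z^\pm$ is $C^r$ and has an invisible contact of multiplicity $2k$ at the origin, then $\varphi^\pm$ is $C^{r-2k+2}$. For finite $r$, it need not be $C^{r-2k+3}$.
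\end{proposition}

\begin{proof}
Put $q=r-2k+1$. Now $\gamma$ and $\mu$ are $C^r$, and \eqref{eq:der} still holds. The function $\gamma(\cdot,0)$ is $C^{r+1}$ and equals $-cx^{2k}+o(x^{2k})$. Hence,
\[
F(x,0)=F(x,\gamma(x,0))+O(x^{2k})=\partial_x\gamma(x,0)+O(x^{2k})=-2kc\,x^{2k-1}+o(x^{2k-1}).
\]
By Taylor's formula with integral remainder, $F(x,0)/x^{2k-1}$ extends to a $C^q$ function. Since $\partial_s\gamma$ is $C^{r-1}$ and $q\leq r-1$, it follows from \eqref{eq:der} that $\mu'(x)=2kc\,x^{2k-1}w(x)$, with $w\in C^q$ and $w(0)=1$. Thus, \eqref{eq:root} holds with
\[
m(x)=2k\int_0^1t^{2k-1}w(tx)\,dt\in C^q,\qquad m(0)=1.
\]
Differentiating $\mu=cu^{2k}$ gives $u'=w\,m^{1/(2k)-1}$ for $x\neq0$. The right-hand side is $C^q$ across $0$ and $u$ is continuous, so $u\in C^{q+1}$ and $u'(0)=1$. The last paragraph of Section \ref{sec:A} now applies and gives $\varphi\in C^{q+1}$.

For the second claim, take $p=q+\frac32$, $u(x)=x+|x|^p$, and $Z^+=\big(1,-(u^{2k})'(x)\big)$. The difference $u^{2k}-x^{2k}$ is a combination of the functions $x^{2k-j}|x|^{jp}$, $1\leq j\leq 2k$, which are homogeneous of degree at least $r+\frac32$. Hence, $Z^+$ is $C^r$. Its orbits are $y=s-u(x)^{2k}$, so the origin is an invisible contact of multiplicity $2k$ and $u\circ\varphi^+=-u$. This gives $\varphi^+(x)=-x-2|x|^p+o(|x|^p)$, which is not $C^{q+2}$ because $q+1<p<q+2$.
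\end{proof}

\section{Comparing Two Involutions}\label{sec:inv}

As in \cite{NS}, Theorem \ref{thm:B} rests only on the fact that both half-return maps are involutions. A related property of compositions of orientation-reversing maps is used in \cite{CGM}.

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:B}
Put $n=2\ell+1$ and $D=\varphi^+-\varphi^-$. By hypothesis, $D(x)=\delta V_nx^n+O(x^{n+1})$. Since $\varphi^\pm$ are involutions with derivative $-1$ at $0$,
\[
\begin{aligned}
0&=\big[\varphi^+(\varphi^+(x))-\varphi^+(\varphi^-(x))\big]+D(\varphi^-(x))\\
&=-\delta V_nx^n+\delta V_n(-x)^n+O(x^{n+1}).
\end{aligned}
\]
As $n$ is odd, $V_n=0$. \qed

\section{Computing the Lyapunov coefficients}\label{sec:lyap}

We follow the scheme of \cite{NS} and compare coefficients in $\mu\circ\varphi=\mu$. The induction used there to show that $\mu_1=\dots=\mu_{2k-1}=0$ is no longer needed: \eqref{eq:root} gives this, together with $\mu_{2k}=c\neq0$.

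\subsection{Proof of Theorem \ref{thm:C}}\label{sec:C}
The function $\eta=\sigma F$ is analytic near the origin, and so is $g$. By \eqref{eq:F}, $Y(x,0)$ vanishes to order $2k-1$. Hence, $\eta(x,0)=ax^{2k-1}+O(x^{2k})$ and $f$ is analytic.

Let $y(t,x)=\gamma(x+\sigma t,\mu(x))$. This analytic function satisfies $y(0,x)=0$ and
\[
\partial_ty=\eta(x+\sigma t,y)=y_1(x+\sigma t)+\sum_{j\geq1}j\,\partial_y^{j-1}g(x+\sigma t,0)\,\frac{y^j}{j!}.
\]
Insert the Taylor series of $y$ in $t$, and expand $y^j/j!$ by the definition of $B_{l,j}$. Comparing the coefficients of $t^{i-1}/(i-1)!$ shows that $\partial_ty(0,x)=y_1(x)$ and that the functions $\partial_t^iy(0,x)$ obey \eqref{eq:yi}. So they are the functions $y_i(x)$, and
\[
\mu(x)=y(-\sigma x,x)=\sum_{j\geq1}\frac{(-\sigma x)^j}{j!}\,y_j(x).
\]
Consequently, \eqref{eq:mui} is the coefficient of $x^i$ in $\mu$.

Finally, \eqref{eq:lin} and \eqref{eq:root} give $\alpha_1=-1$ and $\mu\circ\varphi=\mu$. The coefficient of $x^N$ in this identity is
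\[
\mu_N=\sum_{i=2k}^N\mu_i\hat B_{N,i}(\alpha_1,\dots,\alpha_{N-i+1}).
\]
On the right, $\alpha_n$ occurs only for $i=2k$, in the term $2k\mu_{2k}\alpha_1^{2k-1}\alpha_n$. Thus, $\mu_N=p_n-2k\mu_{2k}\alpha_n$, which is \eqref{eq:alpha}. \qed

\subsection{Proof of Corollary \ref{cor}}
The series $m$ is the one in \eqref{eq:root}. Lagrange's inversion formula (see \cite{Co}) states that, if $R(0)\neq0$, the inverse of $x/R(x)$ is $\sum_{j\geq1}b_jz^j$ with $b_j=\frac1j[x^{j-1}]R^j$. We apply it to $u$, with $R=m^{-1/(2k)}$. By \eqref{eq:lin},
\[
\varphi(x)+x=u^{-1}(-u(x))+u^{-1}(u(x))=\sum_{i\geq1}2b_{2i}\,x^{2i}m(x)^{i/k},
\]
and $2b_{2i}=\frac1i[x^{2i-1}]m^{-i/k}$. Taking the coefficient of $x^n$ gives the general formula. The cases $n=2,3,4$ follow from the binomial series. \qed

\end{document}
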